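\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Life}{\mathcal{G}}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}[1]{\langle #1\rangle}

\title{Growing Life's Lanes by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gan, Li and Zhu proved that translations do not act topologically transitively
on the limit set of the Game of Life.  They used two computer-verified lemmas:
one keeps a finite marker in place throughout the past, and the other makes an
infinite lane grow out of it.  We replace the second by a short count of
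neighbours that can be checked by hand, and we shorten the reduction around
it.  The simplification is partial.  We obtain the full theorem, but only by
quoting their marker, for which we have no independent proof.  Without the
marker, and without any computer, we prove the corresponding theorem for the
configurations fixed by two steps of Life.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} Game of Life, limit set, topological transitivity,
marching band, backward forcing.

\section{Introduction}
\label{sec:intro}

Write $\Life$ for Conway's Game of Life on $X=\{0,1\}^{\Z^2}$.  The
configurations that can have an infinite past form its \emph{limit set}
\[
  \Om=\bigcap_{n\geq0}\Life^n(X).
\]
Salo and T\"orm\"a \cite[Question~3]{ST} asked whether translations act
topologically transitively on $\Om$, that is, whether any two finite patterns
occurring in $\Om$ occur together, at some relative position, in one
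configuration of $\Om$.  Gan, Li and Zhu showed that they need not.

\begin{theorem}[{\cite[Theorem~1.1]{GLZ}}]
\label{thm:main}
The action of $\Z^2$ on $\Om$ by translations is not topologically transitive.
More precisely, some finite pattern $U$ and its quarter-turn both occur in
$\Om$, but no configuration of $\Om$ contains translates of both.
\end{theorem}

The proof in \cite{GLZ} is the only one we know of.  It builds on two periodic
configurations found by Salo and T\"orm\"a \cite{ST}.  One, Kynn\"os, has a
finite patch that is inherited by every predecessor.  The other, the marching
band, has patches that become taller but narrower in predecessors.  Gan, Li and
Zhu join the two into a marker $U$ and argue in three stages.  The marker is
present in every ancestor of even depth.  It forces a vertical lane of marching
band whose length grows with the depth.  Finally, a vertical lane cannot cross
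a horizontal one.  The first two stages rest on computer proofs.

We keep their plan and prove the second stage by hand.  Their lane pump
\cite[Lemma~3.7]{GLZ} concerns four rows and four generations at once, and is
certified by a formula with $48{,}985$ clauses.  We instead follow \emph{both}
phases of the marching band, on a strip of eleven columns.  Each birth then
gives an exact count of three cells in the next row.  The strip is also
preserved by a glide reflection that exchanges the phases, so only two rows
have to be derived.  By asking only what holds at all sufficiently early times,
we also avoid the general pumping theorem \cite[Theorem~3.1]{GLZ}.

\paragraph{What is not achieved.}
This note does not give a proof of Theorem~\ref{thm:main} independent of
\cite{GLZ}.  The first stage, which is the larger of their two computations, is
quoted as Fact~\ref{fact:marker}.  Everything else is proved here.  In
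particular, the growth of the lane (Theorem~\ref{thm:lane}) and the
non-transitivity of the fixed points of $\Life^2$
(Corollary~\ref{cor:two}) use no quoted result.

Section~\ref{sec:prelim} sets up notation, Section~\ref{sec:proof} contains the
argument, and Section~\ref{sec:discussion} says what would remove the remaining
computation.  Appendix~\ref{app:hand} proves the two local lemmas.

\section{Preliminaries}
\label{sec:prelim}

Intervals consist of integers, and the cell $(i,j)$ lies in column $i$ and row
$j$.  A cell is live in $\Life(x)$ exactly when it has three live neighbours in
$x$, or is live in $x$ and has two.  A \emph{pattern} is a map from a subset of
$\Z^2$ to $\{0,1\}$.  We write $W\sqsubset x$ if $x$ extends $W$, and we call
two patterns \emph{incompatible} if they give different values to some cell.
Isometries of $\Z^2$ act on patterns and configurations and commute with
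$\Life$.  By a \emph{turn} we mean the clockwise quarter-turn followed by any
translation.

A \emph{history} is a sequence $z=(z_t)_{t\leq0}$ of configurations with
$\Life(z_{t-1})=z_t$ for all $t\leq0$.  Every $x\in\Om$ is the last term of a
history.  Indeed, the sequences that end in $x$ and satisfy the last $n$ of
these equations form a nonempty compact set, and these sets decrease with $n$.

A history $z$ \emph{exhibits} a possibly infinite pattern $W$ if, for each cell
$p$ in the domain of $W$, we have $z_t(p)=W(p)$ for all sufficiently negative
even $t$.  The threshold may depend on $p$.  Clearly no history exhibits two
incompatible patterns.

\section{The proof}
\label{sec:proof}

We first reduce the theorem to one lemma, then describe the patterns involved,
and then prove the lemma.

\subsection{The reduction}

The following is the common-ancestor argument of \cite[Proposition~3.2]{GLZ},
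stated for histories.

\begin{proposition}[Common history]
\label{prop:reduction}
Let $U$ and $W$ be patterns such that every history $z$ with $U\sqsubset z_0$
exhibits $W$.  Let $\tau$ be a turn for which $W$ and $\tau W$ are
incompatible.  Then no configuration of $\Om$ contains both $U$ and $\tau U$.
\end{proposition}

\begin{proof}
A history $z$ of such a configuration would exhibit $W$.  The hypothesis also
applies to the history $\tau^{-1}z$, so $z$ would exhibit $\tau W$ as well.
\end{proof}

\begin{lemma}[Separation]
\label{lem:separating}
There are a finite pattern $U$ occurring in $\Om$ and a pattern $W$ such that
every history $z$ with $U\sqsubset z_0$ exhibits $W$, and $W$ is incompatible
with $\tau W$ for every turn $\tau$.
\end{lemma}

This is proved in Section~\ref{sec:separating}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U$ and $W$ from Lemma~\ref{lem:separating}.  Since $\Om$ is invariant
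under isometries, the quarter-turn of $U$ also occurs in $\Om$.
Proposition~\ref{prop:reduction} rules out every relative position.
\end{proof}

\subsection{The construction}

Let $P$ be the marching band of \cite{ST}, placed as follows.  It has periods
$(8,0)$ and $(0,4)$, and its live cells in rows $0,1,2,3$ lie in the columns
congruent modulo $8$ to
\[
  \{2,4\},\qquad\{0,1,4,5\},\qquad\{0,1,4,5\},\qquad\{0,6\},
\]
respectively.  It is invariant under the glide reflection
$\gamma(i,j)=(i+4,3-j)$.  Applying the rule to the $32$ cells of one period
gives $\Life(P)(i,j)=P(-i,j+2)$, and hence $\Life^2(P)=P$.  Put $P_t=P$ for
even $t$ and $P_t=\Life(P)$ for odd $t$.  Then
\begin{equation}
  P_t(i,j)=P_{t-1}(-i,j+2)\qquad\text{for all }t,i,j.   \label{eq:symmetry}
\end{equation}
Table~\ref{tab:band} shows both phases on the eleven columns we use.

\begin{table}[ht]
\centering
$\begin{array}{cr|ccccccccccc}
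 &j\,\backslash\,i&-5&-4&-3&-2&-1&0&1&2&3&4&5\\ \hline
               & 2&0&1&1&0&0&1&1&0&0&1&1\\
 t\text{ even} & 1&0&1&1&0&0&1&1&0&0&1&1\\
               & 0&0&1&0&0&0&0&0&1&0&1&0\\
               &-1&0&0&0&1&0&1&0&0&0&0&0\\ \hline
               & 2&0&1&0&1&0&0&0&0&0&1&0\\
 t\text{ odd}  & 1&0&0&0&0&0&1&0&1&0&0&0\\
               & 0&1&1&0&0&1&1&0&0&1&1&0\\
               &-1&1&1&0&0&1&1&0&0&1&1&0
\end{array}$
\caption{The values $P_t(i,j)$ over one vertical period.}
\label{tab:band}
\end{table}

The \emph{seed} $S$ is the restriction of $P$ to $[-6,5]\times[0,3]$, and the
\emph{lane} $L$ is its restriction to $[-5,5]\times[0,\infty)$.  Every row of
$L$ contains a live cell, while column $-1$ of $P$ is entirely dead.  Finally,
$W$ is the restriction of $P$ to
\begin{equation}
  \bigl([-5,5]\times[28,\infty)\bigr)\ \cup\
  \bigl([-2,0]\times[-9,28]\bigr)\ \cup\
  \bigl([-1,9]\times(-\infty,-9]\bigr).                 \label{eq:W}
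\end{equation}
The first and third parts are the images of $L$ under
\[
  \alpha(i,j)=(i,j+28)\qquad\text{and}\qquad\beta(i,j)=(i+4,-9-j),
\]
both of which preserve $P$.

\subsection{The separating lemma}
\label{sec:separating}

Here is the one result that we take on trust.

\begin{fact}[The marker of Gan, Li and Zhu]
\label{fact:marker}
There is a finite pattern $U$ occurring in $\Om$ such that
$U\sqsubset\Life^2(y)$ implies $U\sqsubset y$ for every $y\in X$, and such that
$U$ extends the restrictions of $P$ to
\[
  [-8,5]\times[28,31],\qquad[-2,0]\times[-14,33],\qquad[-4,9]\times[-12,-9].
\]
\end{fact}

This is \cite[Section~3.2 and Lemmas~3.5 and~3.8]{GLZ}, with $17$ subtracted
from the horizontal coordinate.  Its proof uses their computer-verified
Lemma~3.6 and the self-forcing Kynn\"os patch of \cite[Lemma~21]{ST}.  It does
not use their lane pump.

Call row $j$ \emph{settled} in a history $z$ if $z_t$ agrees with $P_t$ on
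$[-5,5]\times\{j\}$ for all sufficiently negative $t$, even and odd.  The next
two lemmas are proved by hand in Appendix~\ref{app:hand}.

\begin{lemma}[First rows]
\label{lem:start}
If $S\sqsubset z_t$ for every even $t\leq0$, then rows $1$ and $2$ are settled
in the history $z$.
\end{lemma}

\begin{lemma}[Two more rows]
\label{lem:step}
If rows $-1$ and $0$ are settled in a history, then so are rows $1$ and $2$.
\end{lemma}

\begin{theorem}[Lane growth]
\label{thm:lane}
A history that contains $S$ at every even time exhibits $L$.
\end{theorem}

\begin{proof}
For a history $z$, define a history $\theta z$ by
$(\theta z)_t(i,j)=z_{t-1}(-i,j+2)$.  By \eqref{eq:symmetry}, row $j$ is
settled in $\theta z$ exactly when row $j+2$ is settled in $z$.
Lemma~\ref{lem:step}, applied to $\theta^kz$, therefore says that if rows
$2k-1$ and $2k$ are settled in $z$, then so are rows $2k+1$ and $2k+2$.
Lemma~\ref{lem:start} starts this induction at $k=1$.  So every row $j\geq1$ is
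settled, and row $0$ of $L$ is part of $S$.
\end{proof}

The next lemma adapts \cite[Lemma~3.9]{GLZ} to our pattern $W$.

\begin{lemma}[Crossing]
\label{lem:crossing}
For every turn $\tau$, the patterns $W$ and $\tau W$ are incompatible.
\end{lemma}

\begin{proof}
The pattern $W$ contains the whole dead column $-1$, so $\tau W$ contains a
whole dead row.  Let $p$ be the cell where these two lines meet, and suppose
the patterns are compatible.  Then $W$ has no live cell in the row of $p$.
This happens only for rows $j\in[-8,27]$ divisible by $4$.  Hence $W$ contains,
centred at $p$, the block
\[
  C=\begin{matrix}0&0&1\\0&0&0\\1&0&1\end{matrix}\ .
\]
In the same way $\tau W$ has no live cell in the column of $p$, so it contains
the quarter-turn of $C$ centred at $p$.  But $C$ has exactly one dead corner,
so it differs from its quarter-turn.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separating}]
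Take $U$ from Fact~\ref{fact:marker}, and let $z$ be a history with
$U\sqsubset z_0$.  By induction $U\sqsubset z_t$ for every even $t$.  At those
times $z_t$ therefore contains $\alpha S$, $\beta S$ and the middle part of $W$
in \eqref{eq:W}.  Theorem~\ref{thm:lane}, applied to $\alpha^{-1}z$ and
$\beta^{-1}z$, shows that $z$ exhibits $\alpha L$ and $\beta L$.  So $z$
exhibits $W$, and Lemma~\ref{lem:crossing} finishes the proof.
\end{proof}

For configurations of period two, no marker is needed.  Let
$\Pi=\{x\in X:\Life^2(x)=x\}$, a subshift of $\Om$, and let $E=S\cup\gamma S$
be the restriction of $P$ to $[-6,9]\times[0,3]$.

\begin{corollary}[Separation without the marker]
\label{cor:two}
For any turn $\tau$, no history contains both $E$ and $\tau E$ at every even
time.  In particular, translations do not act topologically transitively on
$\Pi$.  Moreover, the configurations with finitely many live cells are not
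dense in $\Pi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lane}, a history containing $E$ at all even times exhibits
$W'=L\cup\gamma L$.  This pattern has a live cell in every row and contains the
whole dead column $-1$.  So $\tau W'$ contains a whole dead row and is
incompatible with $W'$, which proves the first claim.

The patterns $E$ and $\tau E$ occur in $P\in\Pi$ and $\tau P\in\Pi$.  Each
$x\in\Pi$ has a history equal to $x$ at all even times, so it cannot contain
both.  For the same reason, if $x\in\Pi$ contains $E$, then it contains $W'$
and has infinitely many live cells.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The unbounded growth behind Theorem~\ref{thm:main} is elementary.  A computer
is now needed only to hold a finite piece of the marching band in place for all
of the past.  By Corollary~\ref{cor:two}, Fact~\ref{fact:marker} could be
replaced by any finite pattern occurring in $\Om$ all of whose histories
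contain the $16\times4$ block $E$ at every even time.

We have not found such a pattern with a proof by hand.  Our deductions pass
from two known rows to the next row.  They give no way to identify the first
two rows of a predecessor, and that is what the marker supplies.

\appendix
\section{Verification of the finite statements}
\label{app:hand}

For a row $u$ of cell values, write $u\tri i=u_{i-1}+u_i+u_{i+1}$.  Suppose
that a cell in column $i$ has $k$ live neighbours in its own row and one
adjacent row together, and that $u$ is the other adjacent row.  The rule gives:
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
is born & stays dead & survives & dies\\
\midrule
$u\tri i=3-k$ & $u\tri i\neq3-k$ &
$u\tri i\in\{2-k,3-k\}$ & $u\tri i\notin\{2-k,3-k\}$\\
\bottomrule
\end{tabular}
\end{center}
Each displayed constraint below arises in this way, with $k$ and the fate of
the cell read from Table~\ref{tab:band}.  We often combine two overlapping
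sums: for $\epsilon=\pm1$,
\begin{equation}
  u\tri i=1,\quad u\tri{i+\epsilon}\geq2
  \quad\Longrightarrow\quad
  u_{i-\epsilon}=0,\quad u_i+u_{i+\epsilon}=1,\quad u_{i+2\epsilon}=1.
  \label{eq:pair}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:step}}

Each step holds for all sufficiently negative times of the stated parity, so a
later step may use an earlier one at a neighbouring time.  We write $a$ and $c$
for rows $1$ and $2$ at an even time, and $b$ and $d$ for these rows at an odd
time.

\paragraph{Step 1: row $1$ at odd times.}
The cells of row $0$ give
\[
  b\tri{-4}=b\tri4=0,\quad b\tri{-3}\neq1,\quad b\tri{-2}\neq1,\quad
  b\tri{-1}\geq1,\quad b\tri3\geq1,\quad b\tri2=1.
\]
Thus $b$ vanishes on $[-5,-3]$ and $[3,5]$.  The other five constraints give,
in order, $b_{-2}=0$, $b_{-1}=0$, $b_0=1$, $b_2=1$ and $b_1=0$.  So $b$ agrees
with the table on $[-5,5]$.

\paragraph{Step 2: row $1$ at even times.}
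The cells of row $0$ give
\begin{gather*}
  a\tri{-1}=1,\quad a\tri0=2,\quad a\tri3=1,\quad a\tri4\geq2,\\
  a\tri1\neq1,\quad a\tri2\leq1,\quad a\tri{-3}\neq1,\quad a\tri{-4}\geq2.
\end{gather*}
By \eqref{eq:pair}, the first line yields $a_{-2}=a_2=0$, $a_1=a_5=1$ and
$a_{-1}+a_0=a_3+a_4=1$.  Now $a\tri1\neq1$ gives $a_0=1$, so $a_{-1}=0$.  Next,
$a\tri2\leq1$ gives $a_3=0$, so $a_4=1$.  Finally, $a\tri{-3}\neq1$ gives
$a_{-4}=a_{-3}$, and $a\tri{-4}\geq2$ makes both equal to $1$.  So $a$ agrees
with the table on $[-4,5]$.

\paragraph{Step 3: row $2$ at odd times, up to one bit.}
By Steps~1 and~2, the cells of row $1$ give
\begin{gather*}
  d\tri1=0,\quad d\tri2\in\{0,3\},\quad d\tri3\geq1,\quad d\tri4=1,\\
  d\tri{-4}=1,\quad d\tri{-3}=2,\quad d\tri{-2}\neq2.
\end{gather*}
The first line gives, in order, $d_0=d_1=d_2=0$, $d_3=0$, $d_4=1$ and $d_5=0$.
The second line and \eqref{eq:pair} give
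\begin{equation}
  d_{-5}=0,\qquad d_{-2}=1,\qquad d_{-3}=d_{-1}=1-d_{-4}.   \label{eq:bit}
\end{equation}

\paragraph{Step 4: row $2$ at even times.}
By Steps~1 and~2, the cells of row $1$ give
\[
  c\tri2=1,\quad c\tri1\geq2,\quad c\tri4\geq2,\quad
  c\tri0\leq2,\quad c\tri{-1}\neq2,\quad c\tri{-3}\geq2.
\]
The first two give $c_3=0$, $c_0=1$ and $c_1+c_2=1$, and the third then gives
$c_4=c_5=1$.

Let $f$ be row $3$ at the same time, and let $d$ be row $2$ one step later.
The cell $(4,2)$ has the live neighbours $(4,1)$, $(5,1)$ and $(5,2)$, and it
survives because $d_4=1$.  Hence $f_3=f_4=f_5=0$.  Suppose that $c_2=1$, so
that $c_1=0$.  The cell $(3,2)$ has the live neighbours $(2,2)$, $(4,1)$ and
$(4,2)$, yet $d_3=0$, so $f_2=1$.  The live cell $(2,2)$ then has exactly
$2+f_1$ live neighbours and survives, contrary to $d_2=0$.

Therefore $c_2=0$ and $c_1=1$.  The last three constraints give, in order,
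$c_{-1}=0$, $c_{-2}=0$ and $c_{-4}=c_{-3}=1$.  So $c$ agrees with the table on
$[-4,5]$.

\paragraph{Step 5: the left edge.}
Keep the notation of Step~4.  Since $d_3=d_2=d_1=0$ and $d_{-2}=1$, the cells
of row $2$ give
\[
  f\tri3\neq1,\quad f\tri2\neq1,\quad f\tri1\geq1,\quad f\tri{-2}=1.
\]
The first three give, in order, $f_2=0$, $f_1=0$ and $f_0=1$.

Suppose that $d_{-3}=1$.  Then $(-3,2)$ survives with the three live neighbours
$(-4,1)$, $(-3,1)$ and $(-4,2)$.  So $f_{-3}=f_{-2}=0$, and hence $f_{-1}=1$.
The cell $(-1,2)$ now has the four live neighbours $(0,1)$, $(0,2)$, $(0,3)$
and $(-1,3)$.  This gives $d_{-1}=0$, contrary to \eqref{eq:bit}.

Hence $d_{-3}=d_{-1}=0$ and $d_{-4}=1$, and $d$ agrees with the table on
$[-5,5]$.  Finally, $(-4,2)$ survives with the three live neighbours $(-4,1)$,
$(-3,1)$ and $(-3,2)$, so $a_{-5}=c_{-5}=0$.  All four rows $a,b,c,d$ now agree
with the table on $[-5,5]$. \qed

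\subsection{Proof of Lemma~\ref{lem:start}}

At even times there is nothing to prove, so let $t<0$ be odd.  Since
$S\sqsubset z_{t-1}$, the configuration $z_t$ agrees with $P_t$ on
$[-5,4]\times[1,2]$.  Also $z_t(5,1)=0$, because $(5,1)$ has four live
neighbours in $S$.  It remains to show that $z_t(5,2)=0$.

Suppose that $z_t(5,2)=1$, and let $e$ be row $0$ of $z_t$.  Since
$S\sqsubset z_{t+1}$, the cells of row $1$ give
\[
  e\tri1=1,\quad e\tri0\geq2,\quad e\tri3\neq1,\quad e\tri4=1,
\]
where the last constraint counts $(5,2)$ as live.  By \eqref{eq:pair} we have
$e_2=0$.  Hence $e_3=e_4$, and so $e_4=0$ and $e_5=1$.

At time $t-1$ the cell $(5,0)$ has the three live neighbours $(4,0)$, $(4,1)$
and $(5,1)$.  As $e_5=1$, the cells $(4,-1)$ and $(5,-1)$ are dead at that
time.  The live neighbours of the live cell $(4,0)$ are then $(4,1)$, $(5,1)$
and possibly $(3,-1)$.  So it survives, contrary to $e_4=0$. \qed

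\end{document}
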